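\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Random fields and systems of fermions in the energy-critical dimension}
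\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $i\partial_t\gamma=[-\Delta+\rho_\gamma,\gamma]$ in dimension $4$, where it is energy-critical. We prove global well-posedness for data of any size and any rank, on the torus and around translation-invariant equilibria on the Euclidean space. Uniqueness holds among all solutions that are continuous in the energy space. This extends to the critical dimension two theorems proved by de Suzzoni in dimensions $2$ and $3$. Both results rest on a large-data scattering theorem for the associated equation on random fields.
\end{abstract}

\tableofcontents

\section{Motivations}

A gas of fermions with a repulsive contact interaction is modelled, in a mean-field regime, by
\begin{equation}\label{op}
i\partial_t\gamma=[-\Delta+\rho_\gamma,\gamma],
\end{equation}
where $\gamma$ is a non-negative operator and $\rho_\gamma(x)=\gamma(x,x)$. In \cite{dS}, de Suzzoni obtains solutions of \eqref{op} as covariances of solutions of
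\begin{equation}\label{rv}
i\partial_tX=-\Delta X+\mathbb E(|X|^2)X .
\end{equation}
She deduces global well-posedness in the energy space on the spheres and tori of dimensions $2$ and $3$, and around homogeneous equilibria on $\R^2$ and $\R^3$. On $\R^4$, her result is local in time and restricted to small data. We treat large data on $\T^4$ and $\R^4$.

Sections \ref{sec-scat}, \ref{sec-T} and \ref{sec-E} deal with \eqref{rv}, and Section \ref{sec-op} transfers their conclusions to \eqref{op}.

\subsection{Dynamics in the critical dimension}

The study of infinite systems near homogeneous states began with Lewin and Sabin \cite{LS1,LS2}, for regular interactions. For the contact interaction, large-data global results in classes of finite relative energy or entropy are due to Chen, Hong and Pavlovi\'c \cite{CHP} in dimensions $2$ and $3$, and to Hadama and Hong \cite{HH} in dimensions $1$ and $3$. The scattering results of \cite{CdS1,CdS2,Had} concern small perturbations of stable equilibria. On tori, we refer to \cite{HR} for the circle, and to Chen and Urban \cite{CU}, who treat the energy-critical quintic system on $\T^3$ locally in time or for small data. We know of no large-data global result for \eqref{op} in dimension $4$ with data of infinite rank.

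When $\gamma$ has rank one, \eqref{op} is the cubic Schr\"odinger equation. Its global well-posedness is due to Ryckman and Vi\c san on $\R^4$ \cite{RV,Vis}. On $\T^4$ it is due to Yue \cite{Yue}, following Ionescu and Pausader \cite{IP}, and unconditional uniqueness to Chen and Holmer \cite{CH}. Kwak \cite{Kwak} treats energy-critical equations on tori of all dimensions. The case of a constant background on $\R^4$ is in \cite{KOPV}.

These theorems cannot be applied component by component. In addition, with infinitely many components Rellich's theorem fails, and a sequence that converges weakly to $0$ may still create a potential $\rho$ of size one. We recover compactness by counting the unitary group of $L^2(\Omega)$ among the symmetries. For concentration-compactness for operators, and for a mass-critical infinite system, see \cite{HKY} and \cite{YZ}.

\subsection{Fields and density operators}

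Equation \eqref{rv} involves only the Hilbert structure of $L^2(\Omega)$. We therefore call \emph{field} an $L^2_{\rm loc}$ function with values in a separable, infinite-dimensional complex Hilbert space $\mH$. The norm of $\mH$ is written $|\cdot|$, and inner products are antilinear in the first argument. Equation \eqref{rv} becomes
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u),\qquad F(u)=|u|^2u,
\end{equation}
with energy $\mE(u)=\int\frac12|\nabla u|^2+\frac14|u|^4$.

For a scalar test function $\varphi$, put $X[\varphi]=\int\overline\varphi X\,dx\in\mH$. The covariance $\gamma_X$ of $X$ is defined by
$$
\an{\varphi,\gamma_X\psi}=\an{X[\psi],X[\varphi]}.
$$
Then $\rho_{\gamma_X}=|X|^2$ and $\Tr((1-\Delta)\gamma_X)=\|X\|_{H^1}^2$. By the spectral theorem, every non-negative trace class operator is a covariance.

\begin{remark}\label{rem-unit}
If $\gamma_X=\gamma_{X'}$, then $X[\varphi]\mapsto X'[\varphi]$ is an isometry. After adding an infinite-dimensional summand to both target spaces, it extends to a unitary map $\mR$ with $X'=\mR X$.
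\end{remark}

We use the distance
$$
d(\gamma_1,\gamma_2)=\inf\{\|X_1-X_2\|_{H^1}\ :\ \gamma_{X_1}=\gamma_1,\ \gamma_{X_2}=\gamma_2\}.
$$
Since $\mH$ embeds isometrically in a space of centred complex Gaussian variables, this is the Wasserstein distance between Gaussian laws used in \cite{dS}.

Equation \eqref{op} is understood weakly: with $H=-\Delta+\rho_\gamma$,
\begin{equation}\label{weak}
i\partial_t\an{\varphi,\gamma\psi}=\an{H\varphi,\gamma\psi}-\an{\varphi,\gamma H\psi}\qquad\text{for all }\varphi,\psi\in C_c^\infty .
\end{equation}
The fields we construct satisfy $i\partial_tX[\varphi]=X[H\varphi]$, so their covariances satisfy \eqref{weak}.

\subsection{Equilibria}

Let $f\in L^\infty(\R^4)$ with $\an kf\in L^2$. The field with values in $L^2(\R^4_k)$ given by
$$
Y(t,x)=(2\pi)^{-2}f(k)e^{i(k\cdot x-|k|^2t)}
$$
solves $(i\partial_t+\Delta)Y=0$. The quantities $m=|Y|^2$, $|\nabla Y|^2$ and $\Im\an{Y,\nabla Y}$ are finite constants. The covariance of $Y$ is the Fourier multiplier $\gamma_f=|f|^2(D)$, a stationary solution of \eqref{op}. The phase space of \cite{dS} is
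$$
\Sigma_f=\{(f(D)+Q)(f(D)+Q)^*\ :\ \Tr(Q^*(1-\Delta)Q)<\infty\},
$$
where we take a square root of $\gamma$ to mean any $A$ with $AA^*=\gamma$. Taking the Fourier transform of the kernel of $Q$ in its second variable shows that $\Sigma_f$ is the set of the $\gamma_{Y(0)+Z}$ with $Z\in H^1(\R^4,L^2(\R^4_k))$.

\subsection{Main results}

\begin{theo}\label{th1}
Let $\Sigma$ be the set of non-negative operators on $L^2(\T^4)$ with $\Tr((1-\Delta)\gamma)<\infty$, endowed with the distance $d$. Every $\gamma_0\in\Sigma$ is the initial datum of a solution of \eqref{op} in $C(\R,\Sigma)$. On any interval $I\ni0$, this is the only solution in $C(I,\Sigma)$ with that datum. For every $T$, the flow is Lipschitz from bounded subsets of $\Sigma$ to $C([-T,T],\Sigma)$.
\end{theo}

\begin{theo}\label{th2}
Let $f\in L^\infty(\R^4)$ with $\an kf\in L^2$. All the conclusions of Theorem \ref{th1} hold on $\R^4$, with $\Sigma_f$ in place of $\Sigma$.
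\end{theo}

\begin{theo}\label{th3}
When $f=0$, the solutions of Theorem \ref{th2} satisfy $\|\rho_\gamma\|_{L^3(\R\times\R^4)}\le C(\Tr(-\Delta\gamma_0))$, and there are $\gamma_\pm\in\Sigma_0$ such that $d(\gamma(t),e^{it\Delta}\gamma_\pm e^{-it\Delta})\to0$ as $t\to\pm\infty$.
\end{theo}

Theorem \ref{th2} assumes no stability of $\gamma_f$. Its dimension cannot be raised: in dimensions $5$ and higher, norm inflation in $H^1$ \cite{CCT} contradicts the statement already for $f=0$ and data of rank one. We do not treat the sphere $\mathbb S^4$, nor the classes of data of \cite{CHP,HH}.

\paragraph{Notation.} We write $S(t)=e^{it\Delta}$, $\|\cdot\|_p$ for norms in space, and $L^p_I$ for space-time norms over a time interval $I$. We fix a smooth radial $\chi$ with $1_{B(0,1)}\le\chi\le1_{B(0,2)}$. We set $P_{\le M}=\chi(D/M)$, $P_{>M}=1-P_{\le M}$ and $u_M=P_Mu=(P_{\le M}-P_{\le M/2})u$. Sums over frequencies are dyadic. On $\T^4=(\R/2\pi\Z)^4$ they start with $P_1=P_{\le1}$. Finally, $\mathcal S_0$ is the set of scalar $\psi$ with $\hat\psi\in C_c^\infty(\R^4\setminus\{0\})$.

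The Bernstein, Sobolev and dispersive inequalities hold for fields with their usual proofs. The Strichartz estimates \cite{KT} extend to fields by expanding in a basis of $\mH$ and using Minkowski's inequality.

\section{Scattering on \texorpdfstring{$\R^4$}{R4}}\label{sec-scat}

Let $\dot H^1=\{u\in L^4:\nabla u\in L^2\}$ and
$$
\|u\|_{\mL_I}=\|\nabla u\|_{L^\infty(I,L^2)\cap L^2(I,L^4)},\quad
\|u\|_{W_I}=\|u\|_{L^6_I}+\|\nabla u\|_{L^3_I},\quad
\|G\|_{\mN_I}=\|\nabla G\|_{L^1(I,L^2)+L^{3/2}_I}.
$$
In this section, a \emph{solution} of \eqref{nls} is continuous in $\dot H^1$ and belongs to $\mL_J$ for all compact $J$. It has \emph{profile} $\phi$ at $\tau\in[-\infty,\infty]$ if $S(-t)u(t)\to\phi$ in $\dot H^1$ as $t\to\tau$. Let $\Lambda(E)$ be the supremum of $\|u\|_{L^6_I}$ over all solutions on compact intervals $I$ with $\mE(u)\le E$.

\begin{proposition}\label{prop-scat}
For every $E$, $\Lambda(E)$ is finite. Consequently, all maximal solutions are global, are bounded in $\mL_\R$ in terms of their energy, and have profiles at $\pm\infty$.
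\end{proposition}

We use induction on the energy \cite{Bou}, in the form of Kenig and Merle \cite{KM}. To exclude a minimal solution we adapt ideas from the scalar theory. These are the interaction Morawetz estimate and the double Duhamel formula \cite{CKSTT}, the gain of decay of Killip and Vi\c san \cite{KV1}, and the use of a maximal function in time and of local mass bounds by Killip and Vi\c san \cite{KV2} and Dodson \cite{Dod}.

\subsection{Local theory and compactness}

The Strichartz, Sobolev and H\"older inequalities give
\begin{gather}
\|u\|_{W_I}\lesssim\|u\|_{\mL_I}\lesssim\|u(t_0)\|_{\dot H^1}+\|(i\partial_t+\Delta)u\|_{\mN_I},\label{str}\\
\|F(u)\|_{\mN_I}\lesssim\|u\|_{L^6_I}^2\|u\|_{W_I},\qquad
\|\nabla(F(u)-F(v))\|_{L^1(I,L^2)}\lesssim(\|u\|_{W_I}+\|v\|_{W_I})^2\|u-v\|_{W_I}.\label{nl}
\end{gather}
The last estimate uses $\|u\|_{12}\lesssim\|\nabla u\|_3$.

\begin{lemma}\label{lem-loc}
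\begin{enumerate}
\item[(i)] For all $\phi\in\dot H^1$ and $\tau\in[-\infty,\infty]$, there is a solution near $\tau$ with profile $\phi$ at $\tau$. A solution is determined by its value at one time and conserves $\mE$. If it is locally bounded in $L^2$, it conserves its $L^2$ norm.
\item[(ii)] If $\|u\|_{L^6_I}\le L$, then $\|u\|_{\mL_I}\le C(L)\|u(t_0)\|_{\dot H^1}$. Moreover, $u$ has a profile at each end of $I$ and extends past any finite end.
\item[(iii)] If $\|u(t_0)\|_{\dot H^1}\le A$ and $\|S(t-t_0)u(t_0)\|_{L^6_I}\le\eta(A)$ with $t_0\in I$, then $u$ exists on $I$ and $\|u\|_{L^6_I}\le1$.
\item[(iv)] Let $(i\partial_t+\Delta)v=F(v)+e$ with $\|v\|_{\mL_I}\le L$. If $\eps=\|u(t_0)-v(t_0)\|_{\dot H^1}+\|e\|_{\mN_I}$ is at most $\eps_0(L)$, then $u$ exists on $I$ and $\|u-v\|_{\mL_I}\le C(L)\eps$.
\item[(v)] A weakly continuous $u\in L^\infty(I,\dot H^1)\cap L^6_I$ that satisfies \eqref{nls} in distributions is a solution.
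\end{enumerate}
\end{lemma}

\begin{proof}
The scalar arguments use only \eqref{str} and \eqref{nl}, so we recall them briefly. Existence and uniqueness follow by contraction on an interval where $\|S(t)\phi\|_W$ is small. For (ii), cut $I$ into $C(L)$ pieces on which $\|u\|_{L^6}$ is small. For (iii), apply a continuity argument to $\|u\|_{\mL}\lesssim A+\|u\|_{L^6}^2\|u\|_{\mL}$ and $\|u\|_{L^6}\le\eta+C\|u\|_{L^6}^2\|u\|_\mL$. For (iv), cut $I$ into $C(L)$ pieces on which $\|v\|_W$ is small and apply \eqref{nl} on each in turn.

Put $\rho=|u|^2$ and $j=\Im\an{u,\nabla u}$. Then $\partial_t\rho=-2\dv j$, and $\nabla\rho,j\in L^2_J$ for compact $J$. Hence
\begin{equation}\label{energy}
\frac{d}{dt}\frac14\|\rho\|_2^2=\int\nabla\rho\cdot j=-\Im\int\an{\nabla u,\nabla F(u)}=-\frac d{dt}\frac12\|\nabla u\|_2^2 .
\end{equation}
If $u$ is locally bounded in $H^1$, then $\partial_tu$ is locally bounded in $H^{-1}$, which justifies conservation of mass.

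For (v), let $v$ be the maximal solution with $v(t_0)=u(t_0)$. Since $F(u)-F(v)\in L^\infty L^{4/3}$, Strichartz estimates give $u-v\in L^3_J$ for compact $J\ni t_0$, and then $\|u-v\|_{L^3_J}\lesssim(\|u\|_{L^6_J}+\|v\|_{L^6_J})^2\|u-v\|_{L^3_J}$. So $u=v$ where both are defined, and by (ii) this is all of $I$.
\end{proof}

We say that a sequence $\phi_n\in H^1_{\rm loc}$ has \emph{local energy at most $E$} if, for every $r$,
$$
\limsup_n\sup_x\int_{B(x,r)}\tfrac12|\nabla\phi_n|^2+\tfrac14|\phi_n|^4\le E .
$$
If such a sequence converges to $\phi$ in $L^3_{\rm loc}$, then $\mE(\phi)\le E$ and $\phi_n[\psi]\to\phi[\psi]$ in $\mH$ for all Schwartz $\psi$.

\begin{lemma}\label{lem-comp}
In each case below, the conclusion holds along a subsequence, for suitable unitary maps $\mR_n$ of $\mH$.
\begin{enumerate}
\item[(i)] If $(h_n^k)_n$ is bounded in $\mH$ for each $k\in\N$, then $\mR_nh_n^k$ converges in norm for each $k$.
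\item[(ii)] If $\phi_n$ has local energy at most $E$, then $\mR_n\phi_n$ converges in $L^3_{\rm loc}$.
\item[(iii)] Let $u_n\in C(I_n,H^1_{\rm loc})$ satisfy \eqref{nls}, where the ends of $I_n$ tend to $\tau<\tau'$. Assume that $u_n(t)$ has local energy at most $E$, uniformly in $t$, and that $\limsup_n\|u_n\|_{L^6(I_n\times B(0,r))}\le L$ for all $r$. Then $\mR_nu_n(t)\to U(t)$ in $L^3_{\rm loc}$, locally uniformly in $t\in(\tau,\tau')$, where $U$ is a solution with $\mE(U)\le E$ and $\|U\|_{L^6}\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_k)$. By the Gram--Schmidt process, choose $\mR_n$ with $\mR_nh_n^k\in\operatorname{span}(e_1,\dots,e_k)$ for $k\le n$. A diagonal extraction gives (i).

For (ii), let $\phi_n^\ell$ be the mollification of $\phi_n$ at scale $1/\ell$. Apply (i) to the vectors $\phi_n^\ell(x)$, with $\ell\in\N$ and $x\in\mathbb Q^4$. For fixed $\ell$, the functions $\mR_n\phi^\ell_n$ are uniformly Lipschitz, so they converge locally uniformly. As $\phi_n-\phi_n^\ell=O(1/\ell)$ in $L^2_{\rm loc}$, the sequence $\mR_n\phi_n$ converges in $L^2_{\rm loc}$, and in $L^3_{\rm loc}$ by the $L^4$ bound.

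For (iii), include rational times as well. By the equation, the mollified functions are also uniformly Lipschitz in time. Convergence in $L^3_{\rm loc}$ lets us pass to the limit in $F$, and Lemma \ref{lem-loc}(v) applies.
\end{proof}

\subsection{Minimal solutions}

Assume that Proposition \ref{prop-scat} fails. Then $E_c=\sup\{E:\Lambda(E)<\infty\}$ is finite, and it is positive by Lemma \ref{lem-loc}(iii). A \emph{symmetry} is a map $g\phi=\lambda\mR\phi(\lambda\,\cdot+y)$ with $\lambda>0$, $y\in\R^4$ and $\mR$ unitary. Together with $t\mapsto\lambda^2t$, it preserves the equation, the energy and the space-time $L^6$ norm.

\begin{lemma}\label{lem-PS}
Let $u_n$ be solutions on $[a_n,b_n]\ni0$ with $\limsup\mE(u_n)\le E_c$, whose $L^6$ norms on $[a_n,0]$ and on $[0,b_n]$ both tend to infinity. Then, for some symmetries $g_n$, a subsequence of $g_nu_n(0)$ converges in $\dot H^1$.
\end{lemma}

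\begin{proof}
\emph{Extraction of one profile.} Let $\beta=\sup_MM^{-1}\|P_{\le M}v\|_\infty$ and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For every $M$ we have $|v|\le M\beta+CM^{-1}\mathcal M|\nabla v|$, hence $|v|^2\lesssim\beta\,\mathcal M|\nabla v|$. With \eqref{str}, this gives
$$
\|S(t)\phi\|_{L^6_\R}^2\lesssim\|\phi\|_{\dot H^1}\sup_MM^{-1}\|P_{\le M}S(t)\phi\|_{L^\infty_\R}.
$$
For $\phi=u_n(0)$, the left side is bounded below by Lemma \ref{lem-loc}(iii). We can therefore apply a symmetry and translate time, moving the initial time to some $\tau_n$, so that $\phi_n=S(-\tau_n)u_n(\tau_n)$ satisfies $|P_{\le1}\phi_n(0)|\ge c$. By Lemma \ref{lem-comp}(ii), we may assume that $\phi_n\to\phi\ne0$ in $L^3_{\rm loc}$, and that $\tau_n\to\tau\in[-\infty,\infty]$. Put $w_n=\phi_n-\phi$. Then
\begin{equation}\label{decoup}
\mE(u_n)=\mE(S(\tau_n)\phi)+\mE(S(\tau_n)w_n)+o(1).
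\end{equation}
For the kinetic part, this follows from weak convergence. For the potential part, if $\tau$ is infinite, then $S(\tau_n)\phi\to0$ in $L^4$. If $\tau$ is finite, then $(S(\tau_n)w_n)[\psi]\to0$ in norm for all test functions $\psi$, so $S(\tau_n)w_n\to0$ in $L^3_{\rm loc}$ by mollification. We then use $\big||a+b|^4-|a|^4-|b|^4\big|\lesssim|a|^3|b|+|a||b|^3$.

\emph{The remainder vanishes.} Suppose that $\|w_n\|_{\dot H^1}\ge c$ along a subsequence. Let $v$ be a solution with profile $\phi$ at $\tau$, and let $z_n$ be the solution with $z_n(\tau_n)=S(\tau_n)w_n$. By \eqref{decoup}, their energies are eventually below some $E<E_c$. So they are global and bounded in $\mL_\R$.

We claim that $z_n$ and $\nabla z_n$ tend to $0$ in $L^2_{\rm loc}(\R\times\R^4)$. Let $z$ be a limit of $\mR_nz_n$ given by Lemma \ref{lem-comp}(iii). For $\psi\in\mathcal S_0$,
\begin{equation}\label{tested}
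z_n(t)[S(t)\psi]=w_n[\psi]-i\int_{\tau_n}^tF(z_n(s))[S(s)\psi]\,ds .
\end{equation}
The integrand is bounded by $\|\nabla F(z_n)\|_1\|S(s)\nabla\Delta^{-1}\psi\|_\infty\lesssim\an s^{-2}$, and $|w_n[\psi]|\to0$. Thus $|z(t)[S(t)\psi]|\lesssim|\int_\tau^t\an s^{-2}ds|$. The profile of $z$ at $\tau$ is therefore $0$, and $z=0$ by conservation of energy. This proves the claim for $z_n$, and for $\nabla P_{\le M}z_n$ with $M$ fixed. For compact $K\subset\R\times\R^4$, the local smoothing estimate $\||D|^{1/2}S(t)h\|_{L^2(K)}\le C_K\|h\|_2$ of \cite{CS} and Minkowski's inequality give
$$
\|\nabla P_{>M}z_n\|_{L^2(K)}\lesssim M^{-1/2}\big(\|z_n(0)\|_{\dot H^1}+\|\nabla F(z_n)\|_{L^1L^2}\big)\lesssim M^{-1/2}.
$$
The claim follows.

The error $e_n=F(v)+F(z_n)-F(v+z_n)$ satisfies
$$
|\nabla e_n|\lesssim(|v|+|z_n|)\,(|v||\nabla z_n|+|z_n||\nabla v|).
$$
The first factor is bounded in $L^6_\R$. The second tends to $0$ in $L^2_\R$, as one sees by approximating $|v|$ in $L^6_\R$ and $|\nabla v|$ in $L^3_\R$ by bounded functions of compact support. So $\|e_n\|_{\mN_\R}\to0$. Since also $(u_n-v-z_n)(\tau_n)\to0$ in $\dot H^1$, Lemma \ref{lem-loc}(iv) bounds $u_n$ in $L^6_\R$, a contradiction.

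Thus $\phi_n\to\phi$ in $\dot H^1$. If $\tau=+\infty$, then $S(t)\phi_n\to0$ in $L^6_{[\tau_n,\infty)}$, which contradicts the hypothesis by Lemma \ref{lem-loc}(iii). The case $\tau=-\infty$ is symmetric. Hence $\tau$ is finite and $u_n(\tau_n)\to S(\tau)\phi$.
\end{proof}

Call \emph{minimal} a solution of maximal lifespan with $\mE\le E_c$ whose $L^6$ norm is infinite near both ends. By Lemma \ref{lem-loc}(iv), the limit in Lemma \ref{lem-PS} is the datum of a minimal solution. In particular, minimal solutions exist.

For $\phi\ne0$, define $N(\phi)$ by $\|\nabla e^{\Delta/N^2}\phi\|_2=\frac12\|\nabla\phi\|_2$. This function is continuous on $\dot H^1\setminus\{0\}$, and $N(g\phi)=\lambda N(\phi)$. For $u$ minimal, write $N(t)=N(u(t))$. Lemma \ref{lem-PS} yields the following property.
\begin{quote}
(C) For any times $t_n$, there are symmetries $g_n$ with $\lambda_n=N(t_n)^{-1}$ such that a subsequence of $g_nu(t_n)$ converges in $\dot H^1$ to the datum of a minimal solution.
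\end{quote}
Arguing by contradiction along a sequence of times, we deduce
\begin{equation}\label{ap}
\lim_{c\to0}\sup_t\|\nabla P_{\le cN(t)}u(t)\|_2=0,\qquad
\iint_{|x-y|\le1/N(t)}|u(t,x)|^2|u(t,y)|^2\,dx\,dy\gtrsim N(t)^{-4}.
\end{equation}

\begin{lemma}\label{lem-N}
Every minimal solution is global, and there is one with $N(t)\ge1$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Suppose that the lifespan has a finite upper end $T$. By (C) and Lemma \ref{lem-loc}(iv), $(T-t)N(t)^2\gtrsim1$, so $N(t)\to\infty$ as $t\to T$. With $P=P_{\le M}-P_{\le1/M}$, the endpoint Strichartz estimate gives, for $t<t'<T$,
$$
\|Pu(t)\|_2\le\|Pu(t')\|_2+C\|F(u)\|_{L^2([t,T),L^{4/3})}\le\|Pu(t')\|_2+C(T-t)^{1/2}.
$$
Let $t'\to T$, using \eqref{ap}, and then let $M\to\infty$. We find $\|u(t)\|_2\lesssim(T-t)^{1/2}$, so $u=0$ by conservation of mass, which is absurd. The lower end is treated in the same way.

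Since all minimal solutions are global, (C) and Lemma \ref{lem-loc}(iv) provide, for each $A$, a constant $C_A$ such that $N(t)\le C_AN(s)$ whenever $|t-s|\le AN(s)^{-2}$. We now use a doubling argument as in \cite{PQS}. We claim that there is $s_A$ such that $N(t)\ge N(s_A)/2$ whenever $|t-s_A|\le AN(s_A)^{-2}$. Otherwise, we can construct times with $|t_{k+1}-t_k|\le AN(t_k)^{-2}$ and $N(t_{k+1})<N(t_k)/2$. Then $|t_k-t_0|\le AN(t_k)^{-2}$, so $N(t_0)\le C_A2^{-k}N(t_0)$ for all $k$, which is impossible.

Applying (C) to $s_A$ as $A\to\infty$ gives a minimal solution with $N(t)\ge1/2$ on $\R$. It remains to rescale.
\end{proof}

\subsection{Decay of minimal solutions}

We fix $u$ as in Lemma \ref{lem-N}. Until the end of this section, constants may depend on $u$. By (C), $N\ge1$ and dispersion, $\|S(t-T)u(T)\|_4\to0$ as $T\to\pm\infty$. Hence, as limits in $L^4$,
\begin{equation}\label{duh}
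u(t)=i\int_t^{+\infty}S(t-s)F(u(s))\,ds=-i\int_{-\infty}^tS(t-s)F(u(s))\,ds .
\end{equation}
We also use that, for any decomposition $v=\sum_Kv_K$,
\begin{equation}\label{cube}
\|v\|_3^3\le6\sum_{K\le K'\le K''}\|v_K\|_\infty\|v_{K'}\|_2\|v_{K''}\|_2 .
\end{equation}

\begin{lemma}\label{lem-L3}
The function $q(t)=\|u(t)\|_3^3=\|F(u(t))\|_1$ is bounded.
\end{lemma}

\begin{proof}
Let
$$
b(M)=M^{-1/3}\sup_t\|u_M\|_6,\qquad\delta(M)=\sup_t\Big(\|P_{\le M/16}u\|_4+M\sum_{K\ge M}\|u_K\|_2\Big).
$$
Both are bounded, and $\delta(M)\to0$ as $M\to0$ by \eqref{ap}. We have $\|S(s)P_MG\|_6\lesssim\min(M^{8/3},|s|^{-4/3})\|P_MG\|_{6/5}$, so \eqref{duh} gives $b(M)\lesssim M^{1/3}\sup_t\|P_MF(u)\|_{6/5}$.

Write $u=l+h$ with $l=P_{\le M/16}u$. Then $P_MF(l)=0$ and $|F(u)-F(l)|\lesssim|h||l|^2+|h|^3$. Bernstein's inequality from $L^{12/11}$ and from $L^1$, followed by \eqref{cube}, yields
\begin{align*}
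b(M)&\lesssim\sup_t\big(M^{2/3}\|h\|_2\|l\|_4\|l\|_6+M\|h\|_3^3\big)\\
&\lesssim\delta(M)\sum_{K\le M}\Big(\frac KM\Big)^{1/3}b(K)+\sum_{K\ge M/8}\frac MK\,\delta(K)^2b(K).
\end{align*}
For $\eps>0$, let $B_\eps=\sup_Mb(M)/(\eps+M^{5/6})$, which is finite. Choose $M_0$ so that $\delta$ is sufficiently small on $(0,M_0]$. We use the inequality above for $M\le M_0$, and the boundedness of $b$ for frequencies above $M_0$. This gives $B_\eps\le\frac12B_\eps+CM_0^{-5/6}$. Letting $\eps\to0$, we obtain $\|u_M\|_6\lesssim M^{7/6}$. Therefore
$$
\|u_M\|_3\le\|u_M\|_2^{1/2}\|u_M\|_6^{1/2}\lesssim\min(M^{1/12},M^{-1/3}),
$$
which is summable.
\end{proof}

Let $q^*(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}q$. This function is bounded, and $q\le q^*$ almost everywhere.

\begin{lemma}\label{lem-mass}
For all $t\in\R$, $\eta>0$ and $R>0$,
\begin{gather}
q(t)\le\eta\,q^*(t)+C_\eta N(t)^{-1},\label{qq}\\
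\sup_{x_0}\int_{B(x_0,2R)}|u(t)|^2\lesssim R^{1/2}q^*(t)^{3/2}.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
After applying $P_{\le M}$, the integrals in \eqref{duh} converge absolutely in $L^\infty$, and
$$
\|P_{\le M}u(t)\|_\infty\lesssim\int\min(M^4,|t-s|^{-2})q(s)\,ds\lesssim M^2q^*(t).
$$
For $v=P_{\le cN(t)}u(t)$, \eqref{cube} then gives $\|v\|_3^3\lesssim q^*(t)\|\nabla v\|_2^2$. The embedding $\dot H^{2/3}\subset L^3$ gives $\|u(t)-v\|_3^3\lesssim(cN(t))^{-1}$. With \eqref{ap}, this proves \eqref{qq}.

Let $\chi_R=\chi((\cdot-x_0)/2R)$. For $\sigma,\sigma'>0$,
$$
\|P_{\le M}S(\sigma)\chi_RS(\sigma')P_{\le M}\|_{L^1\to L^\infty}\lesssim\min\big(M^4,(\sigma+\sigma')^{-2},R^4(\sigma\sigma')^{-2}\big).
$$
The first bound follows from Bernstein's inequality, and the third from two dispersive estimates. For the second, write $\chi_R$ as a Fourier integral. The operator $S(\sigma)e^{ix\cdot\xi}S(\sigma')$ equals $S(\sigma+\sigma')$ up to a translation and a modulation, and $\|\hat\chi_R\|_1$ does not depend on $R$.

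Now insert one formula of \eqref{duh} in each factor of $\int\chi_R|P_{\le M}u|^2$, and split into the regions $\sigma\sim2^k$, $\sigma'\sim2^l$:
\begin{align*}
\int\chi_R|P_{\le M}u(t)|^2&\lesssim q^*(t)^2\sum_{k,l\in\Z}\min\big(M^42^{k+l},2^{-|k-l|},R^42^{-k-l}\big)\\
&\le q^*(t)^2\sum_{k,l\in\Z}2^{-\frac23|k-l|}\min\big(M^42^{k+l},R^42^{-k-l}\big)^{1/3}\lesssim(MR)^{2/3}q^*(t)^2.
\end{align*}
Since $\|P_{>M}u\|_2^2\lesssim M^{-2}$, the choice $M=R^{-1/4}q^*(t)^{-3/4}$ gives \eqref{mass}.
\end{proof}

\subsection{Non-existence of minimal solutions}

\begin{lemma}\label{lem-mor}
For every bounded interval $J$ and every $R\ge1$,
$$
\int_JN(t)^{-1}dt\lesssim R^3+R^{-1/3}\int_Jq^*(t)^{4/3}dt .
$$
\end{lemma}

\begin{proof}
Let $T_{kl}=\Re\an{\partial_ku,\partial_lu}$. Summing over repeated indices, we have, in distributions,
$$
\partial_t\rho=-2\partial_kj_k,\qquad\partial_tj_k=\tfrac12\partial_k\Delta\rho-2\partial_lT_{kl}-\tfrac12\partial_k\rho^2 .
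$$
For $0<\eps\le1$, put $a(x)=(\eps^2+|x|^2)^{1/2}\chi(x/R)$ and
$$
\mathcal A(t)=\iint\partial_ka(x-y)j_k(x)\rho(y)\,dx\,dy .
$$
Young's inequality gives $|\mathcal A|\le\|\nabla a\|_{4/3}\|j\|_{4/3}\|\rho\|_2\lesssim R^3$. As $\rho,j\in C^1(\R,H^{-4})$ and $a\in C_c^\infty$, we may differentiate:
\begin{align*}
\mathcal A'=\iint&-\tfrac12\Delta^2a(x-y)\,\rho(x)\rho(y)+\tfrac12\Delta a(x-y)\,\rho(x)^2\rho(y)\\
&+\partial_k\partial_la(x-y)\big(T_{kl}(x)\rho(y)+T_{kl}(y)\rho(x)-2j_k(x)j_l(y)\big)\,dx\,dy.
\end{align*}
The last bracket is a non-negative quadratic form, because $|\xi\cdot j|\le|u|\,|\xi\cdot\nabla u|$ by the Cauchy--Schwarz inequality in $\mH$. On $B(0,R)$, the function $a$ is convex and
$$
-\Delta^2a=3a^{-3}+6\eps^2a^{-5}+15\eps^4a^{-7}.
$$
By \eqref{ap}, the region $|x-y|\le R$ thus contributes at least $c\,(\eps+N(t)^{-1})^{-3}N(t)^{-4}$.

In the region $R\le|x-y|\le2R$, we have $|\nabla^ka|\lesssim R^{1-k}$. By \eqref{mass} and Young's inequality, its contribution is bounded in absolute value by a constant times
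$$
R^{-1}\mE(u)R^{1/2}(q^*)^{3/2}+R^{-3}\|1_{B(0,2R)}\|_{3/2}\|\rho\|_{3/2}^2\lesssim R^{-1/3}(q^*)^{4/3}.
$$
We integrate over $J$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-scat}]
Set $\|h\|_{(T)}=\sup_{|J|=T}\|h\|_{L^{4/3}(J)}$. We have $\|q^*\|_{(T)}\lesssim\|q\|_{(T)}$ uniformly in $T$. Indeed, the maximal theorem handles radii $r\le T$, and the averages with $r>T$ are at most $CT^{-3/4}\|q\|_{(T)}$. These norms are finite by Lemma \ref{lem-L3}, so \eqref{qq} with $\eta$ small gives $\|q^*\|_{(T)}\lesssim\|N^{-1}\|_{(T)}$. Since $N\ge1$, Lemma \ref{lem-mor} gives
$$
\|q^*\|_{(T)}^{4/3}\lesssim\sup_{|J|=T}\int_JN^{-1}\lesssim R^3+R^{-1/3}\|q^*\|_{(T)}^{4/3}.
$$
Fix $R$ large and let $T\to\infty$. We obtain $q\in L^{4/3}(\R)\cap L^\infty(\R)\subset L^2(\R)$.

By \eqref{duh}, the endpoint Strichartz estimate and $\|P_{\le M}F(u)\|_{4/3}\lesssim Mq$, we have
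$$
\|u(t)\|_2\lesssim M\|q\|_{L^2(t,\infty)}+M^{-1}\qquad\text{for all }M>0 .
$$
The mass of $u$ is thus bounded and tends to $0$ as $t\to\infty$. It is conserved, so $u=0$, a contradiction. Hence $E_c=\infty$. The other assertions follow from Lemma \ref{lem-loc}(ii).
\end{proof}

\section{Well-posedness on \texorpdfstring{$\T^4$}{T4}}\label{sec-T}

\begin{proposition}\label{prop-T}
Equation \eqref{nls} has a global flow $\Phi_t$ on $H^1(\T^4,\mH)$, continuous in time. For $s=\pm1$, $|t|\le T$ and $\|u_0\|_{H^1},\|v_0\|_{H^1}\le A$,
\begin{equation}\label{lip}
\|\Phi_tu_0-\Phi_tv_0\|_{H^s}\le C(A,T)\|u_0-v_0\|_{H^s}.
\end{equation}
If $0\in I$ and $u\in C(I,H^1)$ satisfies \eqref{nls} in distributions, then $u(t)=\Phi_tu(0)$.
\end{proposition}

\subsection{Local well-posedness}

We use the spaces of Herr, Tataru and Tzvetkov \cite{HTT1,HTT2}. For a right-continuous scalar function $a$ on $I$, let
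$$
\|a\|_{V^2}^2=\sup_I|a|^2+\sup_{t_0<\dots<t_p}\sum_k|a(t_{k+1})-a(t_k)|^2 .
$$
Denoting by $u^l$ the coordinates of $u$ in a fixed orthonormal basis of $\mH$, we set
$$
\|u\|_{\mY^s(I)}^2=\sum_l\sum_{\xi\in\Z^4}\an\xi^{2s}\|e^{it|\xi|^2}\widehat{u^l}(t,\xi)\|_{V^2}^2 .
$$
This norm controls the $L^\infty H^s$ norm, and it equals $\|u_0\|_{H^s}$ when $u=S(t)u_0$.

We quote two scalar estimates, valid for $|I|\le1$. If $P_{\mathcal C}$ is the Fourier projection on a cube of side $M\ge1$ and $p>3$, then \cite{BD,KV3}
\begin{equation}\label{strT}
\|P_{\mathcal C}u\|_{L^p_I}\lesssim M^{2-6/p}\|P_{\mathcal C}u\|_{\mY^0}.
\end{equation}
By \cite[Lemma 3.3]{KV3}, which builds on \cite{HTT2}, there is $\delta>0$ such that for $1\le M\le N$,
\begin{equation}\label{bil}
\big\||w_N||u_M|\big\|_{L^2_I}\lesssim\Big(\frac MN+\frac1M\Big)^\delta\|w_N\|_{\mY^0}\|u_M\|_{\mY^1}.
\end{equation}
Both extend to fields. The first does by Minkowski's inequality, and the second because $|w|^2|u|^2=\sum_{l,l'}|w^lu^{l'}|^2$.

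For $\mD G=\int_{t_0}^tS(t-t')G(t')\,dt'$ with $G\in L^1_I$, we have
\begin{equation}\label{dual}
\|\mD G\|_{\mY^s}\lesssim\sup\Big\{\Big|\iint\an{w,G}\Big|\ :\ \|w\|_{\mY^{-s}}\le1\Big\},
\end{equation}
where $w$ has finitely many non-zero coefficients. To see this, choose a partition of $I$ for each of finitely many pairs $(l,\xi)$, and dualise the $\ell^2$ norm of the increments. The resulting test functions are step functions, whose $V^2$ norm is bounded by a constant times the $\ell^2$ norm of their values.

\begin{lemma}\label{lem-prod}
Let $|I|\le1$ and $\|u\|_*=\|u\|_{\mY^1}^{13/16}\|u\|_{L^6_I}^{3/16}$. Then
\begin{gather}
\|u\|_{L^6_I}^6\lesssim\|u\|_{\mY^1}^4\sup_MM^{-2}\|u_M\|_{L^\infty_I}^2\lesssim\|u\|_{\mY^1}^6,\label{L6}\\
\big\||w||u|\big\|_{L^2_I}\lesssim\|w\|_{\mY^0}\|u\|_* .\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
Let $b=\sup_MM^{-1}\|u_M\|_{L^\infty_I}$ and $h=\sup_MM^{1/2}|u_M|$. Summing $|u_M|\le\min(Mb,M^{-1/2}h)$ gives $|u|^6\lesssim b^2h^4$. By \eqref{strT}, $\|h\|_{L^4_I}\lesssim\|u\|_{\mY^1}$, and by Bernstein's inequality, $b\lesssim\|u\|_{\mY^1}$. This proves \eqref{L6}.

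Let $\beta=\sup_MM^{1/2}\|u_M\|_{L^4_I}$. Interpolating between $L^{10/3}$ and $L^6$ gives $\beta\lesssim\|u\|_{\mY^1}^{5/8}\|u\|_{L^6_I}^{3/8}$. We have $|w||u|=|w\otimes u|$ in $\mH\otimes\mH$, and we split $w\otimes u$ into the terms $w_N\otimes u_M$.

If $M\le N/16$, we cut $w_N$ into frequency cubes of side $M$. Almost orthogonality and \eqref{strT} give $\|w_N\otimes u_M\|_{L^2_I}\lesssim\beta\|w_N\|_{\mY^0}$. We take the geometric mean with \eqref{bil}, sum in $M$, and use almost orthogonality in $N$. These terms contribute at most $C(\beta\|u\|_{\mY^1})^{1/2}\|w\|_{\mY^0}$.

If $M\ge N/8$, only output frequencies $K\lesssim M$ occur. Interpolating between $L^{10/3}_I$ and $L^\infty L^2$ gives $\|w_N\|_{L^4L^3}\lesssim N^{1/6}\|w_N\|_{\mY^0}$. Bernstein's inequality from $L^{12/7}$ then gives
$$
\|P_K(w_N\otimes u_M)\|_{L^2_I}\lesssim K^{1/3}N^{1/6}M^{-1/2}\beta\|w_N\|_{\mY^0}.
$$
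The sum over $M\gtrsim\max(K,N)$ is at most $C\min(K/N,N/K)^{1/6}\beta\|w_N\|_{\mY^0}$. By Schur's test, these terms contribute at most $C\beta\|w\|_{\mY^0}$.
\end{proof}

Let $\mathcal Q$ be a bounded real-quadrilinear form on $\mH$. We can write $u_0=w+\dv w'$ with $\|w\|_{\mY^0}+\|w'\|_{\mY^0}\lesssim\|u_0\|_{\mY^{-1}}$. Integrating by parts and applying \eqref{prod} twice, we get
\begin{equation}\label{quad}
\Big|\iint\mathcal Q(u_0,u_1,u_2,u_3)\Big|\lesssim\|u_0\|_{\mY^{-1}}\sum_{k=1}^3\|u_k\|_{\mY^1}\prod_{l\in\{1,2,3\}\setminus\{k\}}\|u_l\|_* .
\end{equation}
By \eqref{dual}, it follows that for $s=\pm1$,
\begin{gather}
\|\mD F(u)\|_{\mY^1}\lesssim\|u\|_{\mY^1}\|u\|_*^2,\label{tri}\\
\|\mD(F(u)-F(v))\|_{\mY^s}\lesssim(\|u\|_{\mY^1}+\|v\|_{\mY^1})(\|u\|_*+\|v\|_*)\|u-v\|_{\mY^s}.\label{diff}
\end{gather}
In \eqref{diff}, the role of $u_0$ is played by the test function when $s=1$, and by $u-v$ when $s=-1$.

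On the torus, a \emph{strong solution} is one that belongs to $C(J,H^1)\cap\mY^1(J)$ for all compact $J$.

\begin{lemma}\label{lem-locT}
Every $u_0\in H^1$ is the datum of a unique maximal strong solution. It conserves mass and energy, and its $L^6$ norm is infinite near any finite end of its lifespan. For each $A$ there is $\eta(A)>0$ such that, if $|I|\le1$, $\sup_I\|u\|_{H^1}\le A$ and $\|u\|_{L^6_I}\le\eta(A)$, then $\|u\|_{\mY^1(I)}\le2A$.
\end{lemma}

\begin{proof}
Let $\|u_0\|_{H^1}\le A$ and $r\le A$. Take $I$ so short that $\|S(t)u_0\|_*\le r$. Expanding trilinearly and using \eqref{quad}, we see that on the ball $\|v\|_{\mY^1}\le r$, the map $v\mapsto-i\mD F(S(t)u_0+v)$ has size $O(Ar^2)$ and Lipschitz constant $O(Ar)$. For small $r$, it has a fixed point. Uniqueness follows from \eqref{diff} on short intervals.

Each Fourier coefficient of a solution is Lipschitz in time. By dominated convergence, $u$ is continuous in $H^1$ and $t\mapsto\|u\|_{\mY^1([t_0,t])}$ is continuous. The last assertion then follows from \eqref{tri} by a continuity argument.

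Mass is conserved because $u\in C(J,H^1)\cap C^1(J,H^{-1})$. The computation \eqref{energy} also remains valid. Indeed, $\nabla\rho,j\in L^2_J$ by \eqref{prod}, and \eqref{prod} allows us to let $M\to\infty$ in the identity for $\|\nabla P_{\le M}u\|_2^2$.

Finally, if the $L^6$ norm is finite near a finite end, so is the $\mY^1$ norm. Then $S(-t)u(t)$ has a limit in $H^1$ there, and $u$ extends.
\end{proof}

\subsection{Global well-posedness}

We need a form of the extinction lemma of \cite{IP}.

\begin{lemma}\label{lem-ext}
If $\hat h$ is supported in $|\xi|\le N$, with $N\ge1$, then $\|S(t)h\|_\infty\lesssim N^4(|t|+N^{-2}|t|^{-1})^2\|h\|_1$.
\end{lemma}

\begin{proof}
On such functions, $S(t)$ is the convolution with a product of four kernels $K=\sum_{k\in\Z}\chi(k/N)e^{i(kx-k^2t)}$, with $\chi$ a one-dimensional cutoff. Expanding the square and summing by parts twice, we get
$$
|K|^2\lesssim N\sum_{|l|\le4N}\big(1+N\operatorname{dist}(lt,\pi\Z)\big)^{-2}\lesssim N(1+N|t|)\Big(1+\frac1{N|t|}\Big).
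$$
The right side is at most $CN^2(|t|+N^{-2}|t|^{-1})$.
\end{proof}

\begin{lemma}\label{lem-short}
For each $E$ there are $T,L>0$ such that every strong solution with $\mE(u)+\frac12\|u\|_2^2\le E$, defined on an interval $I$ of length at most $T$, satisfies $\|u\|_{L^6_I}\le L$.
\end{lemma}

The proof counts the places where a solution concentrates. The idea of taking limits of the nonlinear solutions themselves, and of comparing their incoming profiles with the free evolution, is due to Kwak \cite{Kwak}.

\begin{proof}
Let $A=\sqrt{2E}$ and $\eta=\eta(A)$. Suppose that $p\in\N$ and that there are such solutions $u_n$ on $[0,T_n]$, with $T_n\to0$ and $\|u_n\|_{L^6}^6=p\eta^6$. It is enough to prove that $p\le C(E)$. Cut $[0,T_n]$ into intervals $I_n^1,\dots,I_n^p$ on which the $L^6$ norm equals $\eta$. By Lemma \ref{lem-locT}, $\|u_n\|_{\mY^1(I_n^\alpha)}\le2A$, and hence $\|u_n\|_{\mY^1([0,T_n])}\le C(E,p)$. We extract subsequences freely. The constants $c$ and $c_1$ below depend only on $E$.

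\emph{Step 1: concentration.} We have $\|P_{\le M}u_n\|_{L^6_I}\lesssim A|I|^{1/6}M^{1/3}$. On $I=I_n^\alpha$, this is at most $\eta/2$ for some $M\sim c|I|^{-1/2}$. Applying \eqref{L6} to $P_{>M}u_n$, we find a dyadic $N=N_n^\alpha\ge M$ with $\|P_Nu_n\|_{L^\infty_I}\ge cN$. In particular, $N_n^\alpha\to\infty$. By Bernstein's inequality and the equation, $|\nabla P_Nu_n|\le C(E)N^2$ and $|\partial_tP_Nu_n|\le C(E)N^3$. After decreasing $c$, we thus have
\begin{equation}\label{box}
|P_Nu_n|\ge cN\quad\text{on }J_n^\alpha\times B(x_n^\alpha,c/N),
\end{equation}
where $J_n^\alpha\subset I_n^\alpha$ is an interval of length $cN^{-2}$. Let $t_n^\alpha$ be its centre.

We may assume that each of the sequences
$$
\big|\log(N_n^\alpha/N_n^\beta)\big|+(N_n^\alpha)^2|t_n^\alpha-t_n^\beta|+N_n^\alpha\operatorname{dist}(x_n^\alpha,x_n^\beta)
$$
is bounded or tends to infinity. Boundedness defines an equivalence relation on $\{1,\dots,p\}$. We bound the size of each class, and then the number of classes.

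\emph{Step 2: the size of a class.} Let $(N_n,t_n,x_n)$ be the parameters of one member of the class. Consider the periodic functions on $\R^4$
$$
\tilde u_n(t,x)=N_n^{-1}u_n(t_n+N_n^{-2}t,x_n+N_n^{-1}x).
$$
They are defined for $t\in[\tau_n,\tau_n']\supset[-c/2,c/2]$, with $\tau_n=-N_n^2t_n\to\tau\in[-\infty,0)$. By Lemma \ref{lem-comp}(iii), $\mR_n\tilde u_n$ converges to a Euclidean solution $U$ with $\mE(U)\le E$. By Proposition \ref{prop-scat}, $U$ extends globally and $\|U\|_{L^6_\R}\le\Lambda(E)$. This bound does not depend on $p$.

For $\alpha$ in the class, we may assume that $\nu=N_n^\alpha/N_n$ is constant and that the rescaled sets of \eqref{box} converge. Then $|P_\nu U|\ge c\nu$ on the product of an interval $J^\alpha$ of length $c\nu^{-2}$ and a ball of radius $c/\nu$. Hence $\|U\|^6_{L^6_{J^\alpha}}\gtrsim c^{11}$. The $J^\alpha$ have disjoint interiors, so the class has at most $Cc^{-11}\Lambda(E)^6$ elements.

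The same lower bound on $P_\nu U$ and conservation of energy give $\|U(t)\|_{\dot H^1}\ge c_1$ for all $t$. The profile $\phi$ of $U$ at $\tau$ therefore satisfies $\|\phi\|_{\dot H^1}\ge c_1$.

\emph{Step 3: the profile comes from the initial datum.} Let $\ell_n=S(-\tau_n)\tilde u_n(\tau_n)$. We claim that
\begin{equation}\label{claim}
\mR_n\ell_n[\psi]\to\phi[\psi]\qquad\text{for all }\psi\in\mathcal S_0 .
\end{equation}
In this step, constants may depend on $p$ and $\psi$. By the identity \eqref{tested} for $\tilde u_n$, it suffices to show that
$$
D_n(t)=\int_{\tau_n}^tF(\tilde u_n(s))[S(s)\psi]\,ds\qquad\text{satisfies}\qquad\lim_{t\downarrow\tau}\limsup_n|D_n(t)|=0 .
$$
If $\tau$ is finite, this holds because the integrand is bounded on bounded intervals.

Assume $\tau=-\infty$ and let $t=-\sigma$. Write $\psi=\dv\zeta$, with the components of $\zeta$ in $\mathcal S_0$. On the torus, set
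$$
w_n(s)=S(s-t_n)\sum_{k\in2\pi\Z^4}N_n^2\zeta(N_n(\cdot-x_n+k)),\qquad J=[0,t_n-\sigma N_n^{-2}].
$$
This free solution has frequencies comparable to $N_n$, with $\|w_n(t_n)\|_2\lesssim1$ and $\|w_n(t_n)\|_1\lesssim N_n^{-2}$. Integrating by parts, undoing the scaling and using \eqref{prod}, we get
$$
|D_n(-\sigma)|\lesssim\big\||w_n||u_n|\big\|_{L^2_J}\big\||\nabla u_n||u_n|\big\|_{L^2_J}\lesssim\big\||w_n||u_n|\big\|_{L^2_J}.
$$
Once $T_n\le1/\sigma$, Lemma \ref{lem-ext} gives $\|w_n\|_{L^\infty_J}\lesssim N_n^2\sigma^{-2}$. Interpolating with $\|w_n\|_{L^{10/3}_J}\lesssim N_n^{1/5}$ gives $\|w_n\|_{L^4_J}\lesssim N_n^{1/2}\sigma^{-1/3}$.

Fix $K$ large and decompose $u_n=\sum_MP_Mu_n$. For $M\le K$, use $\|P_Mu_n\|_\infty\lesssim M$. For $K<M<N_n/K$, use \eqref{bil}. For $M\ge N_n/K$, use $\|P_Mu_n\|_{L^4_J}\lesssim M^{-1/2}$. Altogether,
$$
\big\||w_n||u_n|\big\|_{L^2_J}\lesssim KT_n^{1/2}+K^{-\delta}+K^{1/2}\sigma^{-1/3}.
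$$
Letting $n$, then $\sigma$, then $K$ tend to infinity proves \eqref{claim}.

\emph{Step 4: the number of classes.} For each class, choose a finite sum $\Psi=\sum\psi_lh_l$, with $\psi_l\in\mathcal S_0$ and $h_l\in\mH$, such that $\|\nabla\Psi\|_2=1$ and $|\int\an{\nabla\Psi,\nabla\phi}|\ge c_1/2$. On the torus, set
$$
\Psi_n=S(-t_n)\sum_{k\in2\pi\Z^4}N_n\mR_n^{-1}\Psi(N_n(\cdot-x_n+k)).
$$
Then $\|\nabla\Psi_n\|_2\to1$. By \eqref{claim} applied to the $\Delta\psi_l$,
$$
\int_{\T^4}\an{\nabla\Psi_n,\nabla u_n(0)}=\int_{\R^4}\an{\nabla\Psi,\nabla\mR_n\ell_n}\longrightarrow\int_{\R^4}\an{\nabla\Psi,\nabla\phi}.
$$
The functions $\nabla\Psi_n$ and $\nabla\Psi_n'$ attached to two different classes are asymptotically orthogonal. If the ratio of the scales tends to $0$ or $\infty$, their Fourier supports are eventually disjoint. If the scales are comparable and $N_n^2|t_n-t_n'|\to\infty$, Lemma \ref{lem-ext} bounds their inner product by $C(T_n+N_n^{-2}|t_n-t_n'|^{-1})^2$. In the remaining case, $N_n\operatorname{dist}(x_n,x_n')\to\infty$, and we use the rapid decay of $S(s)\nabla\Psi$ for bounded $s$.

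By Bessel's inequality for $\nabla u_n(0)$, there are at most $8E/c_1^2$ classes. Together with Step 2, this gives $p\le C(E)$.
\end{proof}

\subsection{Continuity in the initial datum and uniqueness}

\begin{proof}[Proof of Proposition \ref{prop-T}]
By Lemmas \ref{lem-locT} and \ref{lem-short}, strong solutions are global, and $\|u\|_{L^6_{[-T,T]}}\le C(A,T)$ when $\|u_0\|_{H^1}\le A$. Given two of them, we cut $[-T,T]$ into $C(A,T)$ intervals on which the factor in \eqref{diff} is at most $1/2$. This gives \eqref{lip}.

Now let $u\in C([0,T],H^1)$ satisfy \eqref{nls} in distributions. The map $F$ is continuous from $H^1$ to $H^{-1}$. By Duhamel's formula and uniform continuity,
$$
\|u(s+h)-\Phi_hu(s)\|_{H^{-1}}\le\int_0^h\|F(u(s+\sigma))-F(\Phi_\sigma u(s))\|_{H^{-1}}d\sigma=o(h),
$$
uniformly in $s$. Take $h=t/n$ and $s_k=kh$. By \eqref{lip} with $s=-1$,
$$
\|u(t)-\Phi_tu(0)\|_{H^{-1}}\le\sum_{k=0}^{n-1}\|\Phi_{t-s_{k+1}}u(s_{k+1})-\Phi_{t-s_{k+1}}\Phi_hu(s_k)\|_{H^{-1}}\le n\,o(1/n).
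$$
Hence $u(t)=\Phi_tu(0)$. Negative times are treated in the same way.
\end{proof}

\begin{remark}
Trilinear estimates at regularity $H^{-1}$ also underlie the scalar uniqueness theorem of \cite{CH}, whose proof uses a hierarchy. See \cite{LZ} for a proof without hierarchy in $H^{1/2}(\T^3)$. The telescoping sum above is the classical error estimate for a Lipschitz flow.
\end{remark}

\section{Well-posedness around equilibria on \texorpdfstring{$\R^4$}{R4}}\label{sec-E}

Let $\mH$ contain $L^2(\R^4_k)$, and let $X=Y+Z$. Then $e^{-imt}X$ solves \eqref{nls} if and only if
\begin{equation}\label{eqZ}
(i\partial_t+\Delta)Z=V(Y+Z),\qquad V=|X|^2-m=|Z|^2+2\Re\an{Y,Z}.
\end{equation}
Let $\mL^1_I=C(I,H^1)\cap L^2(I,W^{1,4})$. In this section, constants may depend on $\|\an kf\|_2$.

\begin{proposition}\label{prop-E}
For every $Z_0\in H^1(\R^4,\mH)$, equation \eqref{eqZ} has a unique global solution with datum $Z_0$ that belongs to $\mL^1_I$ for all compact $I$. The map $Z_0\mapsto Z\in\mL^1_I$ is Lipschitz on bounded sets.
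\end{proposition}

We treat \eqref{eqZ} as a perturbation of \eqref{nls}, as is done in \cite{KOPV} for the Gross--Pitaevskii equation. We then use a variant of the modified energy of \cite{dS}.

\subsection{Perturbed equation and local well-posedness}

\begin{lemma}\label{lem-locE}
For each $A$ there are $T,L>0$ such that, if $\|Z_0\|_{H^1}\le A$, then \eqref{eqZ} has a unique solution in $\mL^1_{[-T,T]}$. Its norm is at most $L$, and it is a Lipschitz function of $Z_0$ on this ball.
\end{lemma}

\begin{proof}
The right side of \eqref{eqZ} is $F(Z)+B(Z)$, where $B(Z)=|Z|^2Y+2\Re\an{Y,Z}(Y+Z)$ is at most quadratic in $Z$. The fields $Y$ and $\nabla Y$ are bounded, and $\||Z||\nabla Z'|\|_{L^2_I}\le\|Z\|_{L^\infty L^4}\|\nabla Z'\|_{L^2L^4}$. Hence, for $|I|\le1$,
\begin{equation}\label{sub}
\|B(Z)-B(Z')\|_{L^1H^1}+\|F(Z)-F(Z')\|_{L^1L^2}\lesssim|I|^{1/2}\big(1+\|Z\|_{\mL^1_I}+\|Z'\|_{\mL^1_I}\big)^2\|Z-Z'\|_{\mL^1_I}.
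\end{equation}
By \eqref{nl} and \eqref{sub}, the Duhamel map is a contraction on a small ball of $\mL^1_I$ centred at $S(t)Z_0$, once $|I|$ and $\|S(t)Z_0\|_{W_I}$ are small. This gives a unique maximal solution, which continues as long as its $\mL^1$ norm is finite.

We now show that the time of existence depends only on $A$. Let $u$ solve \eqref{nls} with datum $Z_0$. By Proposition \ref{prop-scat}, $\|u\|_{\mL_\R}\le L_0(A)$. Put $L=C(L_0+A+1)$ with $C$ large. Suppose that $\|Z\|_{\mL^1_I}\le2L$ for some $I\subset[-T,T]$ containing $0$. Then $\|B(Z)\|_{\mN_I}\lesssim T^{1/2}L^3$. For $T$ small in terms of $L$, Lemma \ref{lem-loc}(iv) with $v=Z$ gives $\|Z\|_{\mL_I}\le L_0+1$. Strichartz estimates and \eqref{sub} give $\|Z\|_{L^\infty L^2\cap L^2L^4}\lesssim A+1$. Thus $\|Z\|_{\mL^1_I}\le L$, and by continuity the solution exists on $[-T,T]$ with this bound.

For the Lipschitz bound, cut $[-T,T]$ into $C(L)$ short intervals on which both solutions are small in $W$, and use \eqref{nl} and \eqref{sub}.
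\end{proof}

\subsection{Global well-posedness in the energy space}

\begin{proof}[Proof of Proposition \ref{prop-E}]
By Lemma \ref{lem-locE}, it suffices to bound $\|Z(t)\|_{H^1}$ on bounded intervals in terms of $\|Z_0\|_{H^1}$. Let
$$
\mathcal G=\tfrac12\|\nabla Z\|_2^2+\tfrac14\|V\|_2^2+\tfrac12\|Z\|_2^2 .
$$
Since $|Z|^4\le2V^2+8m|Z|^2$, we have $\|Z\|_{H^1}^2+\|Z\|_4^4\lesssim\mathcal G$.

As $\Im\an{Y,\nabla Y}$ is constant, the continuity equation for $X$ reads $\partial_tV=-2\dv\tilde\jmath$, with
$$
\tilde\jmath=\Im\an{X,\nabla Z}+\Im\an{Z,\nabla Y}.
$$
Locally in time, $\nabla V$ and $\tilde\jmath$ belong to $L^2L^2$, and $VX$ belongs to $L^1H^1$. This justifies the identities
\begin{align*}
\frac d{dt}\frac12\|\nabla Z\|_2^2&=\int\nabla V\cdot\Im\an{\nabla Z,X}+V\Im\an{\nabla Z,\nabla Y},\\
\frac d{dt}\frac14\|V\|_2^2&=\int\nabla V\cdot\tilde\jmath,\qquad\qquad\frac d{dt}\frac12\|Z\|_2^2=\int V\Im\an{Z,Y}.
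\end{align*}
The two terms that contain $X$ cancel, so
$$
\mathcal G'=\int\nabla V\cdot\Im\an{Z,\nabla Y}+V\Im\an{\nabla Z,\nabla Y}+V\Im\an{Z,Y}.
$$
Since $|\nabla V|\lesssim|Z||\nabla Z|+|\nabla Z|+|Z|$, the Cauchy--Schwarz inequality gives $|\mathcal G'|\lesssim\mathcal G$. Hence $\mathcal G(t)\le e^{C|t|}\mathcal G(0)$.
\end{proof}

\section{Consequences at the operator level}\label{sec-op}

It remains to show that every solution of \eqref{weak} comes from one of the fields constructed above. For $W=X_2-X_1$, we have
$$
\|\gamma_{X_2}-\gamma_{X_1}\|\le2\|\gamma_{X_1}\|^{1/2}\|W\|_2+\|W\|_2^2,\qquad\big||X_2|^2-|X_1|^2\big|\le2|X_1||W|+|W|^2 .
$$
So a path $\gamma$ that is continuous in $\Sigma$ or in $\Sigma_f$ is continuous in operator norm, and $\rho_\gamma-m$ is continuous in $L^2$ (with $m=0$ on the torus). In $\Sigma$, the quantity $\Tr((1-\Delta)\gamma)=d(\gamma,0)^2$ is continuous as well.

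\subsection{Global well-posedness on the torus}

The next lemma is an analogue, for density operators, of the superposition principle for continuity equations.

\begin{lemma}\label{lem-lift}
Let $I\ni0$ be compact and let $\gamma\in C(I,\Sigma)$ satisfy \eqref{weak}. There is $X\in C(I,H^1)$ that satisfies \eqref{nls} in distributions and has covariance $\gamma$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the projection on frequencies $|\xi|\le n$, and let $\eps_n=n^{-7}$. On the range of $\Pi_n$, define
$$
\gamma_n=\Pi_n\gamma\Pi_n+\eps_n,\qquad B_n=\gamma_n^{-1}\Pi_n\gamma H\Pi_n .
$$
These matrices are continuous in time, and \eqref{weak} gives $i\partial_t\gamma_n=B_n^*\gamma_n-\gamma_nB_n$. Let $X_n$ solve the linear differential equation $i\partial_tX_n=B_n^*X_n$, with $X_n(0)$ of covariance $\gamma_n(0)$. The covariance of $X_n$ solves the same linear equation as $\gamma_n$, so the two are equal. In particular, $X_n$ is bounded in $L^\infty(I,H^1)$.

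Let $\varphi$ be a trigonometric polynomial and let $n$ be large. Then $i\partial_tX_n[\varphi]=X_n[B_n\varphi]$. Since $\|\gamma_n^{-1/2}\Pi_n\gamma^{1/2}\|\le1$, we have
\begin{align*}
\big|X_n[B_n\varphi]-X_n[H\varphi]\big|&=\big\|\gamma_n^{-1/2}\big(\Pi_n\gamma(1-\Pi_n)H\varphi-\eps_n\Pi_nH\varphi\big)\big\|_2\\
&\le\|\gamma\|^{1/2}\|(1-\Pi_n)H\varphi\|_2+\eps_n^{1/2}\|H\varphi\|_2 .
\end{align*}
This tends to $0$ uniformly on $I$, because $H\varphi\in C(I,L^2)$. Each Fourier coefficient of $X_n$ is thus Lipschitz in time, uniformly in $n$.

Apply Lemma \ref{lem-comp}(i) to these coefficients at rational times. Together with the $H^1$ bound, this shows that a subsequence of $\mR_nX_n$ converges in $C(I,L^2)$. The limit $X$ has covariance $\gamma$ and satisfies $i\partial_tX[\varphi]=X[H\varphi]$. As $|X|^2=\rho_\gamma$, this is \eqref{nls}. Finally, $X$ is weakly continuous in $H^1$ and $\|X\|_{H^1}^2=\Tr((1-\Delta)\gamma)$ is continuous, so $X\in C(I,H^1)$.
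\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $X_0\in H^1$ with covariance $\gamma_0$. The covariance of $\Phi_tX_0$ is a solution in $C(\R,\Sigma)$.

Let $\gamma'$ be another solution with the same datum, on a compact interval. By Lemma \ref{lem-lift} and Proposition \ref{prop-T}, it is the covariance of $\Phi_tX_0'$ for some $X_0'$ with covariance $\gamma_0$. By Remark \ref{rem-unit}, we may assume that $X_0'=\mR X_0$. Uniqueness in $C(I,H^1)$ gives $\Phi_tX_0'=\mR\Phi_tX_0$, so $\gamma'=\gamma$.

The solution may therefore be computed from any field with covariance $\gamma_0$. Taking the infimum over such fields in \eqref{lip}, with $s=1$, gives the Lipschitz bound.
\end{proof}

\subsection{Global well-posedness and scattering on the Euclidean space}

\begin{lemma}\label{lem-uniq}
Let $I\ni0$ be compact. Let $\gamma(t)$, $t\in I$, be bounded covariance operators that are continuous in operator norm, satisfy \eqref{weak}, and are such that $\rho_\gamma-m\in C(I,L^2)$. Assume that $\gamma(0)=\gamma_{Y(0)+Z_0}$ with $Z_0\in H^1(\R^4,\mH)$. Then $\gamma=\gamma_{Y+Z}$, where $Z$ is given by Proposition \ref{prop-E}.
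\end{lemma}

\begin{proof}
Put $\tilde V=\rho_\gamma-m$ and $\mL^0_J=C(J,L^2)\cap L^2(J,L^4)$. The set $\tilde V(I)$ is compact in $L^2$. So for each $\eps>0$, $\tilde V$ is the sum of a bounded function and of a function of norm at most $\eps$ in $L^\infty L^2$. Thus
\begin{equation}\label{pot}
\|\tilde Vw\|_{L^2(J,L^{4/3})+L^1(J,L^2)}\le(\eps+C_\eps|J|)\|w\|_{\mL^0_J}.
\end{equation}
By the endpoint Strichartz estimate, the linear equation $(i\partial_t+\Delta-\tilde V)w=G$ is then uniquely solvable in $\mL_I^0$, for data in $L^2$ and $G\in L^1L^2$. Let $\tilde Z$ be the solution with $G=\tilde VY$ and datum $Z_0$, and let $\tilde X=Y+\tilde Z$.

We first show that $\gamma=\gamma_{\tilde X}$. For $\|h\|_2\le1$, the Cauchy--Schwarz inequality gives $|\gamma h(x)|^2\le\|\gamma\|\rho_\gamma(x)$. Distinguishing the cases $|\tilde V|\le m$ and $|\tilde V|>m$, we get $|\gamma h|^4\lesssim|\gamma h|^2+\tilde V^2$. So $\gamma(t)$ is uniformly bounded from $L^2$ to $L^4$. Moreover, the Hausdorff--Young inequality gives
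$$
|\tilde X[r]|\lesssim(\|f\|_4+\|\tilde Z\|_4)\|r\|_{4/3}.
$$

Let $v\in\mL^0_I$ be a scalar solution of $(i\partial_t+\Delta-\tilde V)v=0$, and let $v^M=P_{\le M}v$. Then $v^M\in C^1(I,H^3)$, and
$$
r^M=(i\partial_t+\Delta-\tilde V)v^M=P_{\le M}(\tilde Vv)-\tilde Vv^M\longrightarrow0\quad\text{in }L^2(I,L^{4/3}).
$$
Identity \eqref{weak} extends by density to $\varphi,\psi\in H^3$, and the constant $m$ cancels in it. Hence
$$
\frac d{dt}\an{v^M,\gamma v^M}=2\Im\an{\gamma v^M,r^M},\qquad\frac d{dt}\tilde X[v^M]=i\tilde X[r^M].
$$
By the two bounds above, both right sides tend to $0$ in $L^1(I)$. So $\an{v,\gamma v}$ and $|\tilde X[v]|^2$ are constant in time, and they agree at $t=0$. Since the value of $v$ at any given time is arbitrary, $\gamma=\gamma_{\tilde X}$.

In particular, $\tilde V=|\tilde X|^2-m$. With $X=Y+Z$ and $V=|X|^2-m$, we therefore have
$$
|(i\partial_t+\Delta)(\tilde Z-Z)|=|\tilde V\tilde X-VX|\lesssim(m+|\tilde V|+|V|)\,|\tilde Z-Z| .
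$$
Estimate \eqref{pot} also holds with $m+|\tilde V|+|V|$ in place of $\tilde V$. Strichartz estimates on successive short intervals give $\tilde Z=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Write $\gamma_0=\gamma_{Y(0)+Z_0}$ with $\mH=L^2(\R^4_k)$, and set $\gamma=\gamma_{Y+Z}$. This solves \eqref{weak}. We have $Y(t)=\mR(t)Y(0)$, where $\mR(t)$ is the multiplication by $e^{-i|k|^2t}$, a strongly continuous unitary group. So $\gamma(t)$ is the covariance of $Y(0)+\mR(-t)Z(t)$, and $\gamma\in C(\R,\Sigma_f)$. Uniqueness follows from Lemma \ref{lem-uniq}.

Let $\gamma_1,\gamma_2\in\Sigma_f$ be at distance less than $A$ from $\gamma_f$, and let $0<\eps<1$. Applying Remark \ref{rem-unit} twice, we can write $\gamma_l=\gamma_{Y(0)+Z_l}$ in a larger space $\mH$, with
$$
\|Z_1\|_{H^1}\le A,\qquad\|Z_1-Z_2\|_{H^1}\le d(\gamma_1,\gamma_2)+\eps .
$$
By Lemma \ref{lem-uniq}, the corresponding solutions are the covariances of $Y(t)+Z_l(t)$. Proposition \ref{prop-E} bounds their distance on $[-T,T]$ by $C(A,T)(d(\gamma_1,\gamma_2)+\eps)$, and we let $\eps\to0$.
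\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Here $\gamma=\gamma_u$, where $u$ solves \eqref{nls} with $u(0)\in H^1$. By Proposition \ref{prop-scat}, $\|\rho_\gamma\|_{L^3_\R}\le\Lambda(\mE(u))^2$, and $\mE(u)$ is controlled by $\|\nabla u(0)\|_2^2=\Tr(-\Delta\gamma_0)$.

We have $\|F(u)\|_{L^{3/2}_I}\le\|u\|_{L^6_I}^2\|u\|_{L^3_I}$. Strichartz estimates on finitely many intervals with small $L^6$ norm thus give $u\in L^3_\R$ and $F(u)\in L^{3/2}_\R$. Hence $S(-t)u(t)$ converges in $L^2$, as well as in $\dot H^1$, when $t\to\pm\infty$. We take for $\gamma_\pm$ the covariances of the two limits.
\end{proof}

\end{document}
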